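# Triangular breathers of trapped Bose–Einstein condensates: universal motion beyond the massive Nambu–Goldstone modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modified Schrödinger symmetry of the Gross–Pitaevskii equation fixes the motion of the center and the variance of a trapped gas. It gives the whole profile only for symmetry transforms of a known solution. We determine the whole profile, in the Thomas–Fermi limit, for every state close in energy to a uniform equilateral triangle, or to a regular simplex in higher dimensions. We prove that the density, the current and the kinetic energy density converge at all times to those of the hydrodynamic breather of Shi, Gao and Zhai. The convergence is strong, has explicit rates, and continues through the discontinuities that recur every quarter of a trap period. This establishes the observed triangular revivals for the Gross–Pitaevskii equation itself and settles the open question of which edge wave that equation selects. The result extends to all the time-dependent traps and synthetic fields of Ohashi, Fujimori and Nitta, where the breathing mode and a shape angle form a planar oscillator. It also survives weak explicit breaking of the symmetry.

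## I. Introduction

A dilute Bose–Einstein condensate can be prepared in a box of almost any shape and then released into a harmonic trap. Its motion is governed by the Gross–Pitaevskii (GP) equation. In two dimensions the motion is constrained by nonrelativistic conformal symmetry, which survives in the trap [1–3].

Ohashi, Fujimori and Nitta [4] showed that the full Schrödinger group persists, in modified form, for time-dependent harmonic traps with synthetic magnetic and electric fields. They identified the center and the variance of the gas as massive Nambu–Goldstone (NG) modes and derived universal equations for them. They also constructed exact solutions and an effective action. The density of each of their solutions is a moving, dilating copy of one static profile. For other states, their equations leave the shape undetermined.

Saint-Jalm *et al.* [5] later found, in experiment and in simulations, that a uniform equilateral triangle turns upside down after a quarter of the trap period $T$ and returns at $T/2$. Squares, pentagons and hexagons do not return, so the symmetry alone cannot be the reason. Lv, Zhang and Zhou [6] studied such breathers through $SU(1,1)$ echoes.

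Shi, Gao and Zhai [7] dropped the quantum pressure and solved the resulting hydrodynamic equations for $0<t<T/4$, for the triangle and the tetrahedron. Related corner flows in gas dynamics go back to Suchkov and Sidorov [8]. However, the hydrodynamic density is discontinuous at every multiple of $T/4$. At these times the usual reason for dropping the quantum pressure fails, and the solution has to be restarted by hand, as Olshanii *et al.* [9] emphasized. Ref. [7] leaves open whether the GP equation selects the assumed edge wave even at the first discontinuity.

In this paper we prove that it does, and that the GP solution follows the breather through every later discontinuity. The main result is Eq. (27), and Eq. (29) extends it to all the backgrounds of Ref. [4]. Universal equations of motion thus govern the entire density and current of a gas that changes its shape. The initial state may contain sound or vortices, provided that their energy is small.

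We use the modulated energy method, known for semiclassical limits toward smooth flows [10]. We also use the fact that expansion gives a favorable sign, known from the uniqueness theory of rarefaction waves [11]. In one dimension, step data have been treated by inverse scattering [12], which is not available here. Three further steps are needed. We extend the flow into the vacuum by a convex projection. We control the quantum pressure by averaging over NG modes. Finally, we use the Noether charges to restart the estimate at each discontinuity.

## II. Modified Schrödinger symmetry and the simplex flow

We consider the scale-invariant GP equation in $d\ge2$ dimensions,

$$
i\varepsilon\partial_t\phi=\big[h(t,x,P)+f(|\phi|^2)\big]\phi,\qquad P=-i\varepsilon\nabla,\qquad f(n)=\tfrac d2 n^{2/d},\tag{1}
$$

with the background of Ref. [4],

$$
h=\tfrac12|P|^2-A\cdot P+\tfrac12\lambda|x|^2-F\cdot x-\mu,\qquad A=a-bx-\omega x.\tag{2}
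$$

Products of $x$ and $P$ are symmetrized, and $\omega$ is an antisymmetric matrix. All coefficients are smooth functions of time. The Thomas–Fermi limit is $\varepsilon\to0$. For $N$ atoms of mass $m$ and coupling $\kappa$ in $d=2$, with $\hbar=1$, the normalization $\int|\phi|^2=3\sqrt3$ gives $\varepsilon^2=3\sqrt3/(m\kappa N)$. Throughout, $C$ denotes constants that depend only on $d$.

We first remove the background by the known transformations [1–4]. Let $(X,Y)$ solve Hamilton's equations for $h$, let $\dot S=Y\cdot\dot X-h(t,X,Y)$, and let $O$ be an orthogonal matrix with $\dot O=\omega O$. Let $\alpha,\beta$ satisfy $\beta(0)=0<\alpha(0)$ and

$$
\ddot\alpha+\Omega^2\alpha=\ddot\beta+\Omega^2\beta=0,\qquad \alpha\dot\beta-\beta\dot\alpha=1,\qquad \Omega^2=\lambda-b^2-\dot b.\tag{3}
$$

Writing $\alpha+i\beta=Re^{i\theta}$ with $\theta(0)=0$, we have $\dot\theta=R^{-2}$ and $\ddot R+\Omega^2R=R^{-3}$. Now substitute

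$$
\phi=R^{-d/2}\exp\Big\{\frac i\varepsilon\Big[S+Y\cdot(x-X)+\Big(\frac{\dot R}R-b\Big)\frac{|x-X|^2}2\Big]\Big\}\,\psi\Big(\theta,\frac{O^{T}(x-X)}R\Big).\tag{4}
$$

The shift and the phase $S$ remove the terms of $h$ of degree at most one, and the rotation removes $\omega$. The phase containing $b$ leaves a trap of frequency $\Omega$, which the dilatation sets to one. Renaming $\theta$ as $t$, we obtain

$$
i\varepsilon\partial_t\psi=\Big[-\frac{\varepsilon^2}2\Delta+\frac{|x|^2}2+f(|\psi|^2)\Big]\psi.\tag{5}
$$

For $|t|<\pi/2$, the further substitution

$$
\psi(t,x)=(\cos t)^{-d/2}e^{-i|x|^2\tan t/2\varepsilon}\,\Psi(\tau,y),\qquad \tau=\tan t,\quad y=\frac{x}{\cos t},\tag{6}
$$

gives the same equation for $\Psi$ without the trap.

The interaction energy density and the pressure are

$$
e(n)=\frac{d^2}{2(d+2)}n^{1+2/d},\qquad p(n)=\frac2d\,e(n).
$$

For either wave function we write $n=|\psi|^2$, $J=\varepsilon\,\mathrm{Im}\,\bar\psi\nabla\psi$, and

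$$
E[\psi]=\int\Big[\frac{\varepsilon^2}2|\nabla\psi|^2+e(n)\Big],\qquad V[\psi]=\frac12\int|x|^2n.
$$

We use the standard Cauchy theory [13]. Data in $\Sigma=\{\psi:\psi,\nabla\psi,x\psi\in L^2\}$ give a unique global solution of Eq. (5), continuous in $\Sigma$, with $\psi,\nabla\psi\in L^{2+4/d}_{t,x}$ on bounded time intervals. The quantities $\int n$ and $E[\psi]+V[\psi]$ are conserved, and so is $E[\Psi]$. This regularity justifies, by mollification, the local laws for $\Psi$ in the sense of distributions:

$$
\partial_\tau n+\nabla\cdot J=0,\qquad
\partial_\tau J+\varepsilon^2\nabla\cdot\mathrm{Re}(\nabla\bar\Psi\otimes\nabla\Psi)+\nabla p(n)=\frac{\varepsilon^2}4\nabla\Delta n.\tag{7}
$$

Next we construct the flow with which $\Psi$ will be compared. Take unit vectors $\nu_0,\dots,\nu_d$ with mutual scalar products $-1/d$, so that

$$
\sum_j\nu_j=0,\qquad \sum_j\nu_j\otimes\nu_j=\frac{d+1}d\,\mathbb 1.
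$$

The regular simplex $K=\{x:\nu_j\cdot x\le1\text{ for all }j\}$ has inradius $1$ and vertices $-d\nu_j$.

For $\tau>0$, let $r(\tau,y)\in\mathbb R^{d+1}$ be the point of the convex set $\{r_j\ge-1,\ \sum_jr_j\le0\}$ nearest to the vector with components $(\nu_j\cdot y-1)/\tau$. Define a sound speed, a density and a velocity by

$$
c=-\frac1{d+1}\sum_jr_j,\qquad \sigma=c^d,\qquad u=\frac d{d+1}\sum_jr_j\nu_j.\tag{8}
$$

Then $0\le c\le1$ and $\nu_j\cdot u=r_j+c\ge-1$, so $u\in-K$ everywhere.

Projection onto a polytope is Lipschitz and piecewise affine. Hence $c$ and $u$ are locally Lipschitz in $(\tau,y)$. At fixed $\tau$ they are locally affine away from at most $C$ hyperplanes.

To identify this flow, put $r_j^0=\max\{-1,(\nu_j\cdot y-1)/\tau\}$ and consider the set

$$
\{w\in-K:\ y-\tau w\in K\}=\{w:\ \nu_j\cdot w\ge r_j^0\text{ for all }j\}.\tag{9}
$$

It is nonempty exactly when $y$ lies in the Minkowski sum $Z_\tau=K+\tau(-K)$. Equivalently, $\sum_jr_j^0\le0$.

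Inside $Z_\tau$ we therefore have $r=r^0$, and the set (9) is the simplex $u-cK$. It has volume $\sigma|K|$ and centroid $u$. Thus $\sigma$ and $\sigma u$ are the density and current of free particles, of total mass $|K|$, whose initial positions and velocities are uniform in $K\times(-K)$. This is the solution of Ref. [7].

In this region each $r_j$ depends only on $\tau$ and $\nu_j\cdot y$. It obeys $\partial_\tau r_j+r_jr_j'=0$, with slope $r_j'\in\{0,1/\tau\}$. For $D_\tau=\partial_\tau+u\cdot\nabla$ this gives $D_\tau r_j=cr_j'$. Also $\nabla u=\frac d{d+1}\sum_jr_j'\,\nu_j\otimes\nu_j$. Summing as in Eq. (8), we find

$$
D_\tau u=-\nabla f(\sigma),\qquad D_\tau c=-\frac cd\nabla\cdot u,\qquad \nabla u\ge0,\tag{10}
$$

where the inequality is in the sense of symmetric matrices.

Outside $Z_\tau$ the constraint $\sum_jr_j\le0$ is saturated, so $c=0$ and $r_j=\nu_j\cdot u$. The minimization that defines $r$ then makes $u$ the point of $-K$ nearest to $y/\tau$. This nearest point does not change along the segment from $y/\tau$ to $u$, which gives $D_\tau u=0$. A convex projection is the gradient of a convex function, which gives $\nabla u\ge0$.

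Therefore *Eq. (10) holds almost everywhere, in the vacuum as well as in the gas.* Since $\sum_jr_j^0\ge-(d+1)/\tau$, we also have

$$
c\le\min\{1,1/\tau\},\qquad |u|\le d,\qquad |\nabla c|+|\nabla u|\le C/\tau.\tag{11}
$$

## III. Modulated energy

We compare densities by means of

$$
e(n|\sigma)=e(n)-e(\sigma)-f(\sigma)(n-\sigma)\ge0.
$$

We shall use the two inequalities

$$
\begin{aligned}
n&\le2\sigma_*+C\sigma_*^{-2/d}e(n|\sigma) &&(0\le\sigma\le\sigma_*),\\
|n-\sigma|&\le C\big[e(n|\sigma)^{1/2}+e(n|\sigma)\big] &&(0\le\sigma\le1).
\end{aligned}\tag{12}
$$

They follow from $e(n|\sigma)\ge e(n|n/2)=n^{1+2/d}e(1|\tfrac12)$ for $n\ge2\sigma$, and from $e''\ge1/2$ on $(0,2]$.

Define the deviation from a uniform simplex at rest, and a small parameter, by

$$
\mathcal D_K[\psi]=\int\Big[\frac{\varepsilon^2}2|\nabla\psi|^2+e(n|1_K)\Big]+\int_{K^c}|x|^2n,\qquad
\ell=\mathcal D_K[\psi(0)]+\varepsilon|\log\varepsilon|.\tag{13}
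$$

We assume $\varepsilon\le1/3$ and $\ell\le1$. Since $|x|\ge1$ outside $K$, Eq. (12) shows that the mass and the energy are at most $C$.

The state prepared in Ref. [5] is modeled by the ground state of the box $K$, with Dirichlet walls and mass $|K|$. For such a state $\mathcal D_K=E-e(1)|K|$. The normalized trial function proportional to $\min\{1,\mathrm{dist}(x,K^c)/\varepsilon\}$ gives $\mathcal D_K\le C\varepsilon$. Hence $\ell\le C\varepsilon|\log\varepsilon|$ for the box ground state.

In the rest of this section, $n$ and $J$ refer to $\Psi$. The quantum pressure in Eq. (7) requires two derivatives of the comparison velocity, whereas $u$ has only one. We gain the second by averaging over translations and boosts. For $|z|\le\ell$, the fields

$$
\sigma_z(\tau,y)=\sigma(\tau,y-(1+\tau)z),\qquad u_z(\tau,y)=z+u(\tau,y-(1+\tau)z)
$$

again satisfy Eq. (10) exactly.

Fix a smooth probability density $\chi$ supported in the unit ball, and let $\langle\cdot\rangle$ be the average over $z$ with weight $\ell^{-d}\chi(z/\ell)$. Set $W_z=(\varepsilon\nabla-iu_z)\Psi$, $U=\langle u_z\rangle$, and

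$$
H=\langle H_z\rangle,\qquad H_z=\int\Big[\frac12|W_z|^2+e(n|\sigma_z)\Big].\tag{14}
$$

Expanding the square gives

$$
H=E[\Psi]-\int J\cdot U+\int n\Big\langle\frac{|u_z|^2}2-f(\sigma_z)\Big\rangle+\int p(\sigma).\tag{15}
$$

The averaged fields are bounded, smooth in $y$ and locally Lipschitz in $\tau>0$. We can therefore differentiate Eq. (15) using Eq. (7). Suppressing $z$, we insert

$$
\mathrm{Re}(\bar W\otimes W)=\varepsilon^2\mathrm{Re}(\nabla\bar\Psi\otimes\nabla\Psi)-u\otimes J-J\otimes u+n\,u\otimes u.
$$

Apart from the term coming from $\nabla\Delta n$, the derivative $dH/d\tau$ is the average of

$$
\int\Big[-\bar W\cdot(\nabla u)W-(J-nu)\cdot D_\tau u-p(n)\nabla\cdot u-n\partial_\tau f(\sigma)-J\cdot\nabla f(\sigma)+\partial_\tau p(\sigma)\Big].
$$

By Eq. (10), the second, fourth and fifth terms add up to $-nD_\tau f(\sigma)=np'(\sigma)\nabla\cdot u$. The last term integrates to $\int[p(\sigma)-\sigma p'(\sigma)]\nabla\cdot u$. Using $p=2e/d$, we obtain

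$$
\frac{dH}{d\tau}=-\Big\langle\int\Big[\bar W_z\cdot(\nabla u_z)W_z+\frac2d\,e(n|\sigma_z)\nabla\cdot u_z\Big]\Big\rangle-\frac{\varepsilon^2}4\int\nabla n\cdot\nabla(\nabla\cdot U).
$$

The first term is nonpositive. Since $\varepsilon\nabla n=2\,\mathrm{Re}(\bar\Psi W_z)$ for every $z$,

$$
\frac{dH}{d\tau}\le\varepsilon\sqrt H\,\Big(\int n\,|\nabla(\nabla\cdot U)|^2\Big)^{1/2}.\tag{16}
$$

We first bound the initial value. As $\tau\to0$, we have $\sigma_z\to1_{K+z}$ almost everywhere and $u_z\to z$ inside $K+z$, with uniform bounds. Thus

$$
\limsup_{\tau\to0}H_z\le\Big[\varepsilon^2\!\int|\nabla\psi|^2+\ell^2\!\int n+C\!\int_{(K+z)^c}\!n+\int e(n|1_{K+z})\Big]_{t=0}.
$$

The symmetric difference of $K$ and $K+z$ has volume at most $C\ell$. By Eq. (12) it carries mass at most $C\ell$. Since $|e(n|1)-e(n|0)|\le C(1+n)$, replacing $K+z$ by $K$ costs at most $C\ell$. Hence

$$
\limsup_{\tau\to0}H\le C\ell.\tag{17}
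$$

Next we control the atoms that leave $Z_\tau$. Put

$$
\delta=\mathrm{dist}(y,Z_\tau),\qquad M=\int n\,\delta^2,\qquad G(\tau)=\ell+\sup_{0<s\le\tau}H(s).
$$

For $w\in-K$ and $s>0$, convexity gives $Z_\tau+sw\subset Z_{\tau+s}$. Therefore $(\partial_\tau+w\cdot\nabla)\delta\le0$ wherever $\delta$ is differentiable. Take $w=u_z-z$ and use $|J-nu_z|\le\sqrt n\,|W_z|$ to get

$$
\frac{dM}{d\tau}\le2\Big\langle\int\delta\,\nabla\delta\cdot\big[J-n(u_z-z)\big]\Big\rangle\le C\sqrt{MG}.
$$

Since $M(0)\le\ell$, it follows that

$$
M\le C(1+\tau)^2G.\tag{18}
$$

We now estimate the right side of Eq. (16). Up to an additive constant, $U$ is $u$ mollified on the scale $L=(1+\tau)\ell$. Hence $\nabla(\nabla\cdot U)$ is supported in the $L$-neighborhood $\mathcal S$ of at most $C$ hyperplanes. By Eq. (11),

$$
|\nabla(\nabla\cdot U)|\le C\min\Big\{\frac1{\tau L},\frac1{L^2}\Big\}\le\frac C{\ell(1+\tau)(\tau+\ell)}.
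$$

Let $B$ be the ball of radius $(d+1)(1+\tau)$ about the origin. Then $|\mathcal S\cap B|\le C\ell(1+\tau)^d$, and $\delta\ge1+\tau$ outside $B$. Equation (12) with $\sigma_*=2^d(1+\tau)^{-d}$ gives

$$
\int_{\mathcal S}n\le C\ell+C(1+\tau)^2H+\frac M{(1+\tau)^2}\le C(1+\tau)^2G.
$$

We use this bound for $\tau\le1/\ell$. For later times we use the total mass and $\sqrt H\le G/\sqrt\ell$. The result is

$$
\frac{dH}{d\tau}\le C\varepsilon\,G\times
\begin{cases}
\ell^{-1}(\tau+\ell)^{-1},&\tau\le1/\ell,\\[2pt]
\ell^{-3/2}\tau^{-2},&\tau>1/\ell.
\end{cases}\tag{19}
$$

The integral of the coefficient of $G$ is at most

$$
C\frac\varepsilon\ell\log(1+\ell^{-2})+C\frac{\varepsilon}{\sqrt\ell}\le C,
$$

because $\ell\ge\varepsilon|\log\varepsilon|$. By Eq. (17) and Gronwall's inequality, *the free expansion is stable for all times*:

$$
H(\tau)\le C\ell,\qquad M(\tau)\le C\ell(1+\tau)^2\qquad(0<\tau<\infty).\tag{20}
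$$

## IV. Noether charges and revivals

We return to the trap. Let $\xi,\xi'$ be independent points uniformly distributed in $K$, and let $\mathbb E$ denote their expectation. Define the density $\rho$ and the velocity $v$ of the breather by requiring, for all test functions $\Phi$,

$$
\int\rho\,\Phi=|K|\,\mathbb E\,\Phi(\mathsf x),\qquad
\int\rho v\,\Phi=|K|\,\mathbb E\big[\dot{\mathsf x}\,\Phi(\mathsf x)\big],\qquad
\mathsf x(t)=|\cos t|\,\xi-|\sin t|\,\xi'.\tag{21}
$$

At the kinks of $\mathsf x(t)$, both one-sided derivatives give the same current because $\mathbb E\xi=0$. The motion has period $\pi$, and $\rho(k\pi/2)=1_{(-1)^kK}$. By Eq. (9), it is the image of $(\sigma,u)$ under Eq. (6) for $0<t<\pi/2$.

We measure the error of the GP solution by

$$
\mathcal E(t)=\int\Big[(1+|x|^2)\,|n-\rho|+|J-\rho v|+\big|\varepsilon^2|\nabla\psi|^2-\rho|v|^2\big|\Big]dx.
$$

First let $0<t\le\pi/4$, so that $\tau\le1$, and work with $\Psi$. Choose $z$ with $H_z(\tau)\le C\ell$. Equation (12) inside $B$ and the bound on $M$ outside $B$ give

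$$
\int(1+|y|^2)\,\big||\Psi|^2-\sigma_z\big|\le C\sqrt\ell.
$$

Up to a phase and a bounded factor, $\varepsilon\nabla\psi$ equals

$$
W_z+i\Big(u_z-\frac{\tau y}{1+\tau^2}\Big)\Psi.
$$

In the current and the kinetic energy density we may therefore drop $W_z$, and then replace $|\Psi|^2$ by $\sigma_z$. The cost in $L^1$ is at most $C\sqrt\ell$.

It remains to remove $z$. The gradients of $\sigma$, $\sigma u$ and $\sigma|u|^2$ are at most $C/\tau$. They vanish outside $(1+d\tau)K\setminus(1-\tau)K$, which has volume at most $C\tau$. Their $L^1$ norms are thus bounded, and setting $z=0$ costs at most $C\ell$.

The case $t=0$ follows directly from Eqs. (12) and (13). Negative times follow from the symmetry $\psi(t)\mapsto\bar\psi(-t)$. Hence

$$
\mathcal E(t)\le C\sqrt\ell\qquad(|t|\le\pi/4).\tag{22}
$$

This answers the question of Ref. [7]. Near one edge of the triangle, Eq. (8) reads $\sigma=(2-\zeta)^2/9$ and $u=\frac23(1+\zeta)\nu_j$, where $\zeta=(\nu_j\cdot y-1)/\tau\in[-1,2]$. This is the Damski–Chandrasekhar wave of Ref. [9].

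The bound on $H$ does not by itself reach the revival, because the modulated energy in the trap frame is $H/\cos^2t$. The bound on $M$ does reach it. Letting $t\to\pi/2$ in $\cos^2t\,M(\tan t)\le C\ell$, we obtain

$$
\int n(\pi/2,x)\,\mathrm{dist}(x,-K)^2\,dx\le C\ell.\tag{23}
$$

So the atoms arrive near $-K$. The Noether charges will now force them to be nearly uniform and at rest.

The conformal charges imply $\ddot V=2E-2V$ [2,4], while $E+V$ is constant. For every state, the two energies are therefore exchanged in a quarter period:

$$
E(\pi/2)=V(0).\tag{24}
$$

The second moment of the simplex is

$$
\mathbb E|\xi|^2=\frac{\sum_j|d\nu_j|^2}{(d+1)(d+2)}=\frac{d^2}{d+2},
$$

so that $\frac12\int_K|x|^2=e(1)|K|$. Define, at $t=\pi/2$,

$$
Q=\int\Big[\frac{\varepsilon^2}2|\nabla\psi|^2+e(n|1_{-K})\Big],\qquad N_{\rm out}=\int_{(-K)^c}n.
$$

Expanding $e(n|1_{-K})$ and using Eq. (24) and the conservation of mass, we find the exact relation

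$$
Q=\frac12\int(|x|^2-d)\big[n(0,x)-1_K\big]dx+\frac d2N_{\rm out}.\tag{25}
$$

By Eqs. (12) and (13), the integral is at most $C\sqrt\ell$.

We split $N_{\rm out}$ at a distance $s\le1$ from $-K$. By Eq. (23), the far part is at most $C\ell/s^2$. The near part occupies a volume at most $Cs$, and there we use $\frac d2n\le\frac12e(n)+C$. This gives

$$
\frac d2N_{\rm out}\le\frac Q2+Cs+\frac{C\ell}{s^2}.
$$

With $s=\ell^{1/3}$, Eq. (25) yields $Q+N_{\rm out}\le C\ell^{1/3}$. Finally, $|x|^2\le2d^2+2\,\mathrm{dist}(x,-K)^2$. We conclude that

$$
\mathcal D_{-K}[\psi(\pi/2)]\le C\ell^{1/3}.\tag{26}
$$

This has the same form as the initial assumption, with $x$ replaced by $-x$, so the argument can be repeated. Put

$$
\ell_k=\mathcal D_{(-1)^kK}[\psi(k\pi/2)]+\varepsilon|\log\varepsilon|.
$$

There is a constant $C_0\ge1$ such that $\ell_k\le1$ implies $\ell_{k+1}\le C_0\ell_k^{1/3}$. By induction, $\ell_k\le C_0^{3/2}\ell^{3^{-k}}$ as long as the right side is at most one. Once it exceeds one, a bound of the same form is automatic, because mass and energy conservation give $\mathcal D_{\pm K}\le C$ and $\mathcal E\le C$. Applying Eq. (22) around each revival, and using time reversal for $k<0$, we arrive at the main result.

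*Let $d\ge2$ and $0<\varepsilon\le1/3$. Let $\psi$ solve Eq. (5) with initial data in $\Sigma$ for which $\ell\le1$. Then, for every integer $k$ and all $t$ with $|t-k\pi/2|\le\pi/4$,*

$$
\boxed{\;\mathcal D_{(-1)^kK}[\psi(k\pi/2)]\le C\ell^{\,3^{-|k|}},\qquad \mathcal E(t)^2\le C\ell^{\,3^{-|k|}},\;}\tag{27}
$$

*where $C$ depends only on $d$.*

In particular, as $\varepsilon\to0$, a gas released from the box ground state converges to the breather uniformly on every bounded time interval. At each revival its whole kinetic energy tends to zero, including the part due to density gradients.

Some loss in Eq. (26) is unavoidable. Multiply the box ground state by $e^{iw\cdot x/\varepsilon}$ with $w$ small, and let $\varepsilon\to0$. The initial deviation is of order $|w|^2$. The center-of-mass mode displaces the revived simplex by $w$, which gives a deviation of order $|w|$. The exponent $1/3$ therefore cannot be replaced by any number larger than $1/2$.

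## V. Massive Nambu–Goldstone modes and the shape angle

We now restore the background (2). The free initial values in Eq. (4) allow a simplex of any size, position and orientation, with any uniform or dilatational velocity. Under Eq. (4), the trajectory in Eq. (21) becomes

$$
\mathsf x(t)=X+O\big(|\alpha|\,\xi-|\beta|\,\xi'\big).
$$

We define $\rho$ and $\rho v$ from this trajectory as before. For $\alpha\beta\ne0$, Eq. (8) gives

$$
\rho(t,x)=\bigg[\frac1{(d+1)|\alpha\beta|}\sum_{j=0}^d\min\Big\{|\beta|,\ |\alpha|-O\nu_j\cdot(x-X)\Big\}\bigg]_+^{\,d},\tag{28}
$$

where $[\,\cdot\,]_+$ is the positive part.

The transformation (4) preserves $L^1$ distances between densities. Thus *for every background (2), and every initial state whose image $\psi(0)$ has $\ell\le1$,*

$$
\big\|\,|\phi(t)|^2-\rho(t)\big\|_{L^1}^2\le C\ell^{\,3^{-|k|}},\tag{29}
$$

*where $k$ is an integer nearest to $2\theta(t)/\pi$.*

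The gauge-invariant current is

$$
\mathrm{Re}\,\bar\phi(P-A)\phi=|\phi|^2\Big[\dot X+\Big(\frac{\dot R}R+\omega\Big)(x-X)\Big]+R^{-d-1}OJ,
$$

where $J$ is the current of $\psi$. Its $L^1$ distance from $\rho v$ is therefore at most $(|\dot X|+|\dot R|+R\|\omega\|+R^{-1})\,\mathcal E(\theta)$.

Write $h=\frac12|P-A|^2-A_t$. The equations for $X$, $\alpha$ and $\beta$ are the Euler–Lagrange equations of

$$
L_{\rm eff}=\frac12|\dot X|^2+A(t,X)\cdot\dot X+A_t(t,X)+\frac{d^2}{2(d+2)}\Big[\dot R^2+R^2\dot\theta^2-\Omega^2R^2\Big],\tag{30}
$$

taken at the conserved value $R^2\dot\theta=1$. The center $X$ and the variance $d^2R^2/(d+2)$ are the massive NG modes of Ref. [4]. Eliminating $\theta$ recovers their equations.

For a transformed static solution, $\theta$ enters Eq. (4) only through an overall phase. Here it is visible in the density. The support is a rotated and translated copy of $|\alpha|K+|\beta|(-K)$, which in the plane alternates between triangles and hexagons. Thus *the breathing mode and the shape are the radius and the angle of one planar oscillator.*

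For constant coefficients with $\lambda>b^2$, both $\alpha$ and $\beta$ change sign after a time $\pi/\Omega$. The whole profile then recurs, up to its rigid motion, at the frequency $2\Omega=2\sqrt{\lambda-b^2}$. This frequency does not depend on the size of the gas or on the coupling.

The shape moves even when the NG modes are at rest. For $d=2$ we have $\mathbb E(\nu_j\cdot\xi)^3=-1/5$. The third central moment of $\rho/|K|$ along $O\nu_j$ is therefore

$$
-\frac{R^3}5\big(|\cos\theta|^3-|\sin\theta|^3\big)=\frac{48R^3}{5\pi}\sum_{k=1,3,5,\dots}\frac{\cos2k\theta}{(4k^2-1)(4k^2-9)}.
$$

If $R$ is constant, then $\theta=\Omega t$. This moment then contains the frequencies $2\Omega,6\Omega,10\Omega,\dots$ with universal relative amplitudes.

For free expansion from rest, $\theta$ increases only to $\pi/2$, so Eq. (29) is uniform in time. The late-time image is an inverted uniform simplex, as was observed for the triangle in Ref. [5].

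## VI. Summary

We have proved that the triangular breather, and its analog in every higher dimension, is the Thomas–Fermi limit of the scale-invariant GP equation at all times. The proof covers the initial discontinuity and every revival. It applies to all states of small deviation (13) and to all the backgrounds of Ref. [4]. For these states, the universal equations for the center and the variance extend to the full density and current, with one additional angle. The Appendix shows that the revivals also survive weak explicit breaking of the symmetry.

Unlike the moment equations of Ref. [4], these results are asymptotic in the coupling. The number of revivals controlled by Eq. (27) grows only as $\log\log(1/\ell)$, and we have not optimized the constants for comparison with experiment. The true lifetime remains open, as does the best exponent in Eq. (26), which lies between $1/3$ and $1/2$. Our estimates do not determine the overlap of the wave functions at different revivals, since that depends on velocities of order $\varepsilon$.

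It would be useful to derive the revivals directly from the many-body dynamics. The approximate revivals of a disk [5,14] will need a different comparison flow.

## Appendix: Explicit symmetry breaking

Add real terms $w(x)+g(|\psi|^2)$ to the bracket in Eq. (5), with

$$
|w|\le\eta(1+|x|^2),\qquad |\nabla w|\le\eta(1+|x|),\qquad |g(n)|\le\eta\,[1+f(n)].
$$

This covers a small anisotropy of the trap. It also covers a logarithmically running coupling cut off at high density, which is a mean-field model of the quantum anomaly [15].

Let $\psi$ be a global solution, continuous in $\Sigma$, that conserves its energy and obeys its local mass and momentum laws. We show that *for $\eta$ below a constant depending only on $d$, Eq. (27) holds with*

$$
\ell=\mathcal D_K[\psi(0)]+\varepsilon|\log\varepsilon|+\eta|\log\eta|\le1.
$$

The additional energy density is $e_g(n)=\int_0^ng$, and the additional pressure is $p_g=ng-e_g$. Both are bounded in absolute value by $C\eta[n+e(n)]$. For small $\eta$, conservation of $E+V+\int(e_g+wn)$ gives $E+V\le C$ at all times. With $E_*=E(0)+V(0)$, it follows that

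$$
E+V=E_*+O(\eta),\qquad
\ddot V=2E-2V+d\!\int p_g-\int n\,x\cdot\nabla w=2E_*-4V+O(\eta).
$$

Hence Eqs. (24) and (25) acquire errors $O(\eta)$.

The energy in the frame (6) is

$$
E[\Psi]=E\cos^2t+\dot V\sin t\cos t+V\sin^2t.
$$

Replace $E$ by $E_*-V$, at a cost $O(\eta)$. The resulting expression has $t$-derivative $\frac12\sin2t\,(\ddot V+4V-2E_*)=O(\eta)$. So $E[\Psi]$ is constant up to $O(\eta)$ for all $\tau$.

The continuity equation is unchanged, and so is the proof of Eq. (18). The momentum law adds to $\frac d{d\tau}\int J\cdot U$ the term

$$
\cos^2t\int p_g(|\psi|^2)\,\nabla_y\!\cdot U\,dx-\cos^3t\int|\psi|^2\,\nabla w\cdot U\,dx.
$$

Since $|U|\le C$ and $|\nabla_yU|\le C/(\tau+\ell)$, the integral of its absolute value over $\tau$ is at most

$$
C\eta\int_0^\infty\frac{1+(\tau+\ell)^{-1}}{1+\tau^2}\,d\tau\le C\eta\,(1+|\log\ell|)\le C\ell.
$$

By Eq. (15), these corrections add at most $C\ell$ to the integrated form of Eq. (19). Equations (20), (22) and (26) therefore remain valid. The assumptions on $w$ and $g$ are preserved by time translation, time reversal and $x\mapsto-x$, so the same iteration gives Eq. (27).

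## References

[1] U. Niederer, Helv. Phys. Acta **46**, 191 (1973).

[2] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[3] Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996).

[4] K. Ohashi, T. Fujimori, and M. Nitta, "Conformal symmetry of trapped Bose-Einstein condensates and massive Nambu-Goldstone modes," Phys. Rev. A **96**, 051601(R) (2017).

[5] R. Saint-Jalm *et al.*, Phys. Rev. X **9**, 021035 (2019), arXiv:1903.04528.

[6] C. Lv, R. Zhang, and Q. Zhou, Phys. Rev. Lett. **125**, 253002 (2020), arXiv:2008.04881.

[7] Z.-Y. Shi, C. Gao, and H. Zhai, Phys. Rev. X **11**, 041031 (2021), arXiv:2011.01415.

[8] V. A. Suchkov, J. Appl. Math. Mech. **27**, 1132 (1963); A. F. Sidorov, Dokl. Akad. Nauk SSSR **194**, 782 (1970).

[9] M. Olshanii, D. Deshommes, J. Torrents, M. Gonchenko, V. Dunjko, and G. E. Astrakharchik, SciPost Phys. **10**, 114 (2021), arXiv:2102.12184.

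[10] Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000); F. Lin and P. Zhang, Arch. Ration. Mech. Anal. **179**, 79 (2006); T. Alazard and R. Carles, Math. Ann. **343**, 397 (2009).

[11] G.-Q. Chen and J. Chen, J. Hyperbolic Differ. Equ. **4**, 105 (2007); E. Feireisl and O. Kreml, *ibid.* **12**, 489 (2015); S. S. Ghoshal, A. Jana, and E. Wiedemann, arXiv:2103.16560.

[12] R. Jenkins, Nonlinearity **28**, 2131 (2015), arXiv:1402.4708.

[13] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, 2003); R. Carles, Commun. Math. Sci. **9**, 937 (2011).

[14] J. Torrents *et al.*, arXiv:2108.09915.

[15] M. Olshanii, H. Perrin, and V. Lorent, Phys. Rev. Lett. **105**, 095302 (2010).
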